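# High-dimensional Ising model selection with the optimal number of samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a universal constant, the number of samples needed to recover the graph of an Ising model. For models on $p$ nodes with $\ell_1$-width at most $\omega$ and nonzero couplings of magnitude at least $a\le1$, it is $e^{4\omega}a^{-2}\log p$. The upper bound is attained in polynomial time, by nodewise $\ell_1$-constrained regression followed by one linear program for each pair of nodes. It needs no incoherence condition, eigenvalue condition or degree bound, and it extends to any fixed alphabet. The lower bound holds already for zero-field models of degree three. We also show that, under the conditions of Ravikumar, Wainwright and Lafferty, uncorrected $\ell_1$-regularized logistic regression succeeds with $d^2\log p$ samples rather than $d^3\log p$, and that this order is sharp.

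## 1. Introduction

The graph of an Ising model records the conditional independences among $p$ binary variables, and a basic problem is to recover it from $n$ independent samples. Ravikumar, Wainwright and Lafferty [11] analyzed the method that regresses each variable on the others by $\ell_1$-regularized logistic regression. For maximum degree $d$, they proved that it succeeds when $n=\Omega(d^3\log p)$ and the nonzero couplings have size $\Omega(\sqrt{d\log p/n})$. Their theorem assumes eigenvalue and incoherence conditions on the Fisher information, and Bento and Montanari [2] showed that the method can fail without them.

Beginning with Bresler [3], later work removed these conditions. The guarantees are expressed through the smallest nonzero coupling $a$ and the width $\omega$, which is the largest total absolute weight at a node. The main bounds for polynomial-time methods are as follows. In the rows involving $d$, $\omega$ stands for $d$ times the largest coupling, plus the largest external field.

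| Method | Sufficient sample size |
|---|---|
| Thresholded logistic regression [9] | $\mathrm{poly}(d)\,e^{8\omega}a^{-2}\log p$ |
| Regularized interaction screening [9, 16] | $\mathrm{poly}(d)\,e^{6\omega}a^{-2}\log p$ |
| Multiplicative weights [7], constrained logistic regression [17] | $\omega^2e^{12\omega}a^{-4}\log p$, up to logarithms |
| Constrained interaction screening [15]; see also [6] | $\mathrm{poly}(\omega)\,e^{8\omega}a^{-4}\log p$ |
| This paper | $e^{4\omega}a^{-2}\log p$ |

Santhanam and Wainwright [12] showed that exponential growth in $\omega$ is unavoidable; see also [13]. Lokhov, Vuffray, Misra and Chertkov [9] summarize the information-theoretic bounds as $e^{c\omega}$ with $c\in[1,4]$, and record the value of $c$ as unknown.

Our main result is that the last row of the table is both achievable and necessary. Thus $c=4$, the dependence on $a$ is $a^{-2}$ even at unbounded degree, and no polynomial factor in $\omega$ or $d$ is needed. We also find the exact worst-case order, $d^2\log p$, for the original method of [11] under its original hypotheses.

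The estimator combines several existing ideas. Its first step is the constrained regression of [15, 17]. Its second step uses the double robustness of conditional odds ratios, due to Chen [4] and Tchetgen Tchetgen, Robins and Rotnitzky [14], with sample splitting as in [5]. The weights in the second step approximately balance covariates, as in [1, 18]. What is new, to our knowledge, is a linear program that trims these weights, and an analysis of it that loses only a constant factor at every temperature.

Section 2 gives background, and Section 3 states the method and the results. Section 4 analyzes the second step with the first held fixed, and Section 5 analyzes the first step. Section 6 proves the lower bounds. Section 7 treats the uncorrected estimator, and Section 8 treats larger alphabets.

**Notation.** The letters $c,C,C_0,C_1,\dots$ denote positive universal constants. For an affine function $g$, $\|g\|_1$ is the sum of the absolute values of its coefficients, including the constant term. The failure probability is $\delta\in(0,1/4]$, and
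$$L=\log(p/\delta),\qquad \kappa=\sqrt{L/n},\qquad \xi=e^{2\omega}\kappa .$$
We use Bernstein's inequality in the following form. If i.i.d. variables have variance at most $V$ and lie within $b$ of their mean, then their average exceeds the mean by more than $\sqrt{2Vu/n}+2bu/(3n)$ with probability at most $e^{-u}$. The same holds for the lower tail.

## 2. Background and problem formulation

### 2.1. Ising models

Let $X\in\{-1,1\}^p$, $p\ge2$, have law
$$\mathbb P(x)\propto\exp\Big\{\sum_{s<t}\theta^*_{st}x_sx_t+\sum_s\theta^*_sx_s\Big\},\tag{1}$$
and set $\theta^*_{ts}=\theta^*_{st}$. The edges are the pairs with $\theta^*_{st}\ne0$. The local field at node $r$ is $h_r(x)=\theta^*_r+\sum_{t\ne r}\theta^*_{rt}x_t$, and
$$\mathbb P(x_r\mid x_{\setminus r})=\frac{e^{x_rh_r(x)}}{2\cosh h_r(x)}.\tag{2}$$
The *width* is $\max_r\|h_r\|_1$. Let $\mathcal H_r$ be the set of affine functions $h$ of $x_{\setminus r}$ with $\|h\|_1\le\omega$.

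### 2.2. Graphical model selection

Let $\mathcal I(p,\omega,a)$ be the class of models of width at most $\omega$ whose nonzero couplings have magnitude at least $a$. Let $n^*(p,\omega,a,\delta)$ be the least sample size at which some estimator recovers the signed edge set of every model in the class with probability at least $1-\delta$.

### 2.3. Neighborhood-based logistic regression

For models with no external field, the method of [11] solves at each node
$$\min_{\theta\in\mathbb R^{p-1}}\ \mathcal L(\theta)+\lambda\|\theta\|_1,\qquad \mathcal L(\theta)=\widehat{\mathbb E}\log\big(1+e^{-2X_r\langle\theta,X_{\setminus r}\rangle}\big),\tag{3}$$
where $\widehat{\mathbb E}$ is the sample average. Let $S$ be the neighborhood of $r$, and let $Q^*=\mathbb E[\operatorname{sech}^2(h_r)X_{\setminus r}X_{\setminus r}^T]$. The conditions of [11], imposed at every node, are:

**(A1)** $Q^*_{SS}\succeq C_{\min}I$ and $\mathbb E[X_{\setminus r}X_{\setminus r}^T]\preceq D_{\max}I$.

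**(A2)** Every row of $Q^*_{S^cS}(Q^*_{SS})^{-1}$ has $\ell_1$ norm at most $1-\alpha$, where $\alpha\in(0,1]$.

We use them only in Theorem 3.

## 3. Method and theoretical guarantees

### 3.1. The estimator

The estimator takes the width bound $\omega$ as input. It uses two independent batches of $n$ samples, with averages $\widehat{\mathbb E}_1$ and $\widehat{\mathbb E}_2$.

**Step 1 (pilot).** Take either the screening loss $\ell(u)=e^{-u}$ or the logistic loss $\ell(u)=\log(1+e^{-2u})$. For each $r$, let $\hat h_r$ minimize $\widehat{\mathbb E}_1\ell(X_rh(X))$ over $\mathcal H_r$, to within an additive error $\kappa$. For each pair $r<s$, let $m=(m_r,m_s)$ be a most frequent value of $(X_r,X_s)$ in the first batch.

**Step 2 (correction).** Fix a pair. Write $Z=X_{\setminus\{r,s\}}$ and $\bar Z=(1,Z)$, and define
$$\hat w_r(z)=e^{2m_r\hat h_r(m,z)},\qquad \hat w_s(z)=e^{2m_s\hat h_s(m,z)}.$$
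For $j,k\in\{0,1\}$, let $I_{jk}$ be the indicator that $(X_r,X_s)=((-1)^jm_r,(-1)^km_s)$. Put
$$A=I_{11}\hat w_r\hat w_s,\qquad B=I_{10}\hat w_r+I_{01}\hat w_s-I_{00}.$$
Using the second batch, let $\hat\tau$ be the value of the following linear program in $\tau\ge0$ and $v\in\mathbb R^n$:
$$\text{maximize }\tau\quad\text{subject to}\quad 0\le v_i\le\min\{A_i,\,4e^{4\omega}\tau\},\qquad \Big\|\frac1n\sum_{i=1}^n(v_i-\tau B_i)\bar Z_i\Big\|_\infty\le\lambda_n\tau.\tag{4}$$
Output $\hat\theta_{rs}=\frac14m_rm_s\log\hat\tau$, or $0$ if $\hat\tau\in\{0,\infty\}$.

Step 1 consists of $p$ smooth convex programs over $\ell_1$ balls. Each takes $O(1+\omega^2e^\omega/\kappa)$ Frank–Wolfe iterations. Step 2 consists of $\binom p2$ linear programs with $n+1$ variables and $O(n+p)$ constraints. We will always have $e^{4\omega}\le n$, so the running time is polynomial in $n$ and $p$.

### 3.2. Statement of main results

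**Theorem 1.** *There are universal constants $C_0,C$ with the following property. Consider any model (1) of width at most $\omega$, and let $\epsilon\in(0,1]$. Then*
$$\max_{r<s}|\hat\theta_{rs}-\theta^*_{rs}|\le\epsilon$$
*with probability at least $1-\delta$, in each of the following cases.*

*(a) The pilot uses the screening loss, $\lambda_n=C_0\xi$, and $n\ge Ce^{4\omega}\epsilon^{-2}\log(p/\delta)$.*

*(b) The pilot uses the logistic loss, $\lambda_n=C_0(1+\omega)\xi$, and $n\ge C(1+\omega)^4e^{4\omega}\epsilon^{-2}\log(p/\delta)$.*

**Theorem 2.** *Suppose that an estimator recovers the edge set from $n$ samples, with probability at least $1-\delta$, for every model in one of the following classes.*

*(a) The zero-field models in $\mathcal I(p,\omega,a)$ of degree at most three, where $p\ge4$ and $0<a\le\min\{1,\omega\}$. Then $n\ge c\,e^{4\omega}a^{-2}\log(p/\delta)$.*

*(b) The zero-field models of degree at most $d$ whose nonzero couplings have magnitudes in $[a,\beta]$, where $d\ge3$, $p\ge2d$ and $0<a\le\min\{1,\beta\}$. Then $n\ge c\,e^{4\beta(d-2)}a^{-2}\log(\lfloor p/2d\rfloor/\delta)$.*

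Taking $\epsilon=a/3$ in Theorem 1(a) and thresholding at $a/2$ gives the minimax sample size.

**Corollary 1.** *For $p\ge4$, $0<a\le\min\{1,\omega\}$ and $\delta\le1/4$,*
$$c\,\frac{e^{4\omega}\log(p/\delta)}{a^2}\ \le\ n^*(p,\omega,a,\delta)\ \le\ C\,\frac{e^{4\omega}\log(p/\delta)}{a^2},$$
*and the upper bound is attained in polynomial time. For the class in Theorem 2(b), with $\beta\le1$ and $p\ge4d^2$, the same statement holds with $\omega=\beta d$.*

Conditions (A1) and (A2) allow the width to grow with $d$. The next result covers that regime, for the unmodified program (3).

**Theorem 3.** *(a) Suppose that a zero-field model of maximum degree $d$ satisfies (A1) and (A2). Let $\lambda=C_1\kappa/\alpha$ and $n\ge Md^2\log(p/\delta)$, where $M$ depends only on $(C_{\min},D_{\max},\alpha)$. With probability at least $1-\delta$, every program (3) has a unique solution. This solution is supported on the true neighborhood, and its $\ell_2$ error is at most $17\sqrt d\,\lambda/C_{\min}$.*

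*(b) Fix any sufficiently large $d$. For each $p>d$ there is a zero-field model of maximum degree $d$, with nonzero couplings of magnitude at least $c/\sqrt d$, which satisfies (A1) and (A2) with $C_{\min}=\alpha=1/2$ and $D_{\max}=2$ and has the following property. If $n\le cd^2\log p$, then with probability tending to one as $p\to\infty$, there is a node at which no value of $\lambda$ gives (3) a unique solution with the correct signed support.*

**Remarks.** (a) At bounded width, Theorem 1 removes (A1), (A2) and the condition $n=\Omega(d^3\log p)$ from the theorem of [11]. It also lowers the required coupling size from $\sqrt{d\log p/n}$ to $\sqrt{\log p/n}$.

(b) For the models in Theorem 3(b), part (a) gives signed recovery with $Cd^2\log p$ samples, so the two parts match. The $d\log p$ scaling seen in the simulations of [11] therefore fails in the worst case. The couplings in these models have the largest order that (A1) permits, because $C_{\min}\sum_t(\theta^*_{rt})^2\le\mathbb E[h_r^2\operatorname{sech}^2h_r]\le1$.

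(c) Theorem 2 holds even if the estimator is given the finite list of candidate models. In the normalization (1), this rules out an upper bound of order $e^{2\omega}$ for known edge weights. We recall one bound in [12] being stated in that form. We have not re-examined its proof, and nothing here depends on it.

### 3.3. Primal-dual witness for the correction step

The target of (4) is the conditional odds ratio $\gamma=\exp(4m_rm_s\theta^*_{rs})$. If the pilot were exact, then $A-\gamma B$ would have conditional mean zero given $Z$. For an inexact pilot, this conditional mean is proportional to the *product* of the errors at $r$ and at $s$. A pilot with squared error $O(\kappa)$ is therefore accurate enough, and such a rate needs no sparsity.

At low temperature, however, $A$ can be far too large on a rare set where both pilots are wrong. The program (4) is allowed to trim $A$. We exhibit trimmed weights that show $\hat\tau\ge\gamma$. We then exhibit an affine function of $Z$, negative on the rare set, which certifies that $\hat\tau$ cannot be much larger than $\gamma$.

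## 4. Analysis under a fixed pilot

We measure the error of $h\in\mathcal H_r$ by
$$\mathcal D_r(h)=\mathbb E\big(e^{X_r(h-h_r)(X)}-1\big)^2.$$
In this section, the outputs of Step 1 are treated as nonrandom.

**Proposition 1.** *Suppose that $\mathcal D_r(\hat h_r)\le\zeta$ for every $r$, and that $\mathbb P((X_r,X_s)=m)\ge1/5$ for every pair. Let $T\ge3$ and $R=1+8\omega/T$, and suppose that*
$$71\xi+12e^T\zeta\ \le\ \lambda_n\ \le\ \frac1{200R}.\tag{5}$$
*Then $\max_{r<s}|\hat\theta_{rs}-\theta^*_{rs}|\le20R\lambda_n$ with probability at least $1-\delta/2$.*

### 4.1. Key technical results

Fix a pair. Define $w_r,w_s$ as in Step 2, with the true fields in place of the pilots, and set
$$\rho=\hat w_r/w_r,\qquad \sigma=\hat w_s/w_s,\qquad \Psi=(\sqrt\rho-1)^2+(\sqrt\sigma-1)^2.$$
These are functions of $z$. Write $\mu(f)=\mathbb E[I_{00}f(Z)]$. On the event $I_{00}=1$ we have $\sqrt\rho=e^{X_r(\hat h_r-h_r)(X)}$, and likewise for $\sigma$. Hence
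$$\mu(\Psi)\le2\zeta,\qquad 1/5\le\mu(1)\le1.\tag{6}$$

**Lemma 1.** *We have $w_rw_s\le e^{4\omega}\gamma$. For every function $f$,*
$$\mathbb E[Af(Z)]=\gamma\,\mu(\rho\sigma f),\qquad \mathbb E[Bf(Z)]=\mu\big((\rho+\sigma-1)f\big).$$

Call a function $q(z)\in[0,1]$ *admissible* if

- $q=1$ where $\rho\sigma\le4$;
- $q=0$ where $\rho\sigma>e^T$;
- $q\hat w_r\hat w_s\le8e^{4\omega}\gamma$ everywhere.

**Lemma 2.** *If $q$ is admissible, then $|q\rho\sigma-(\rho+\sigma-1)|\le6e^T\Psi$ pointwise.*

**Lemma 3.** *Fix two admissible functions $q_1,q_2$ for each pair. Under the hypotheses of Proposition 1, with probability at least $1-\delta/2$, every pair satisfies*
$$\big\|\widehat{\mathbb E}_2[(q_jA/\gamma-B)\bar Z]\big\|_\infty\le\lambda_n\quad(j=1,2),\qquad \widehat{\mathbb E}_2B\ge\tfrac1{10}-\lambda_n.\tag{7}$$

The three lemmas are proved in Appendix A.

### 4.2. Proof of Proposition 1

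Define
$$g=1-\frac{\log(\rho\sigma)}T,\qquad q_1=\mathbb 1\{\rho\sigma\le4\},\qquad q_2=\mathbb 1\{g\ge0\}\min\Big\{1,\frac{8e^{4\omega}\gamma}{\hat w_r\hat w_s}\Big\}.$$
The functions $\log\rho$ and $\log\sigma$ are affine in $z$, each with norm at most $4\omega$. Thus $g$ is affine and $\|g\|_1\le R$. Where $\rho\sigma\le4$, we have $g\ge1/2$, and Lemma 1 gives $\hat w_r\hat w_s\le4e^{4\omega}\gamma$. It follows that $q_1$ and $q_2$ are admissible. We work on the event (7).

*Primal feasibility.* Take $\tau=\gamma$ and $v_i=q_1(Z_i)A_i$. Then $0\le v_i\le\min\{A_i,4e^{4\omega}\gamma\}$, and the last constraint in (4) holds by (7). Hence $\hat\tau\ge\gamma$.

*Dual certificate.* By (7) and Hölder's inequality,
$$\widehat{\mathbb E}_2[Bg]\ \ge\ \frac{\widehat{\mathbb E}_2[q_1Ag]}{\gamma}-R\lambda_n\ \ge\ \frac{\widehat{\mathbb E}_2[q_1A]}{2\gamma}-R\lambda_n\ \ge\ \frac1{20}-2R\lambda_n\ \ge\ \frac1{25}.\tag{8}$$

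Let $(\tau,v)$ be feasible, with $\gamma\le\tau\le2\gamma$. Where $g(Z_i)\ge0$, we have $v_i\le\min\{A_i,8e^{4\omega}\gamma\}=q_2(Z_i)A_i$. Where $g(Z_i)<0$, we have $v_i\ge0$ and $q_2(Z_i)=0$. In both cases $v_ig(Z_i)\le q_2(Z_i)A_ig(Z_i)$. Using the last constraint in (4) on the left and (7) on the right,
$$\tau\,\widehat{\mathbb E}_2[Bg]-\tau R\lambda_n\ \le\ \frac1n\sum_iv_ig(Z_i)\ \le\ \widehat{\mathbb E}_2[q_2Ag]\ \le\ \gamma\,\widehat{\mathbb E}_2[Bg]+\gamma R\lambda_n.$$
Together with (8), this gives $\tau\le\gamma(1+75R\lambda_n)<2\gamma$.

The feasible set is closed under multiplication by scalars in $[0,1]$. Since $\tau=2\gamma$ is infeasible, so is every larger value. Therefore $1\le\hat\tau/\gamma\le1+75R\lambda_n$, and taking logarithms completes the proof. ∎

## 5. Accuracy of the pilot

**Lemma 4.** *Suppose that $\xi\le1$. With probability at least $1-\delta/4$, every node satisfies*
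$$\mathcal D_r(\hat h_r)\le\begin{cases}100(1+\omega)e^{-\omega/2}\,\xi&\text{for the screening loss,}\\ C(1+\omega)\,\xi&\text{for the logistic loss.}\end{cases}$$

The factor $e^{-\omega/2}$ is what allows us to remove all polynomial factors in Theorem 1(a).

### 5.1. Proof of Lemma 4

For $h\in\mathcal H_r$, put $\Delta=h-h_r$. Condition on $X_{\setminus r}$, and use (2) together with the identity $(e^u-1)^2=2e^u(\cosh u-1)$. This gives
$$\mathcal D_r(h)=\mathbb E\Big[2\cosh(h)\,\frac{\cosh\Delta-1}{\cosh h_r}\Big].\tag{9}$$

*Screening loss.* Write $\ell_h=e^{-X_rh(X)}$ and $f_h=\ell_h-\ell_{h_r}$. The same conditioning shows that
$$\mathbb Ef_h=\mathbb E\,\frac{\cosh\Delta-1}{\cosh h_r},\qquad \mathbb Ef_h^2=\mathcal D_r(h)\le2e^\omega\,\mathbb Ef_h.\tag{10}$$
Also $|f_h|\le e^\omega$. For fixed $h$, Bernstein's inequality and (10) give, with probability at least $1-e^{-u}$,
$$\mathbb Ef_h\le2\,\widehat{\mathbb E}_1f_h+7e^\omega u/n.\tag{11}$$

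We pass from fixed $h$ to $\hat h_r$ by Maurey's sampling argument [10]. The set $\mathcal H_r$ is the convex hull of the $2p$ functions $\pm\omega$ and $\pm\omega x_t$, $t\ne r$. Let
$$k=\big\lceil(1+\omega)e^{-\omega/2}/\kappa\big\rceil.$$
Since $\kappa\le e^{-2\omega}$, we have $\omega^2\le k\le2(1+\omega)e^{-\omega/2}/\kappa$. There are at most $(2p)^k$ averages of $k$ vertices of $\mathcal H_r$. Take $u=3kL$, which is at least $k\log(2p)+\log(4p/\delta)$. Then (11) holds for all such averages, at all nodes, with probability at least $1-\delta/4$.

Let $H$ be the average of $k$ i.i.d. random vertices, each with mean $\hat h_r$. Jensen's inequality and Hoeffding's lemma give, at every configuration,
$$\ell_{\hat h_r}\le\mathbb E_H\ell_H\le e^{\omega^2/(2k)}\ell_{\hat h_r}.$$
The minimum of $\widehat{\mathbb E}_1\ell_h$ over $\mathcal H_r$ is at most $\widehat{\mathbb E}_1\ell_{h_r}$. It is also at most $1$, because $0\in\mathcal H_r$. Hence
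$$\mathbb E_H\widehat{\mathbb E}_1f_H\le\big(e^{\omega^2/(2k)}-1\big)+e^{1/2}\kappa\le\omega^2/k+2\kappa.$$
Averaging (11) over $H$ now yields
$$\mathbb Ef_{\hat h_r}\le\mathbb E_H\mathbb Ef_H\le\frac{2\omega^2}k+4\kappa+21e^\omega k\kappa^2\le48(1+\omega)e^{\omega/2}\kappa.$$
The claim follows from (10).

*Logistic loss.* This loss is 2-Lipschitz. Symmetrization, the contraction inequality [8, Theorem 4.12] and the bounded differences inequality give the standard bound $C(1+\omega)\kappa$ on the excess risk of $\hat h_r$. It holds at all nodes with probability at least $1-\delta/4$; compare [17].

The excess risk of $h$ is the expected Kullback–Leibler divergence from the law (2) with field $h_r$ to the law with field $h$. The Hellinger affinity of these two laws is
$$\mathcal A=\frac{\cosh((h+h_r)/2)}{\sqrt{\cosh h\,\cosh h_r}}.$$
Their divergence is therefore at least
$$-2\log\mathcal A\ \ge\ 1-\mathcal A^2=\frac{\cosh\Delta-1}{2\cosh h\,\cosh h_r}.$$
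By (9), $\mathcal D_r(h)$ is at most $4e^{2\omega}$ times the excess risk. ∎

### 5.2. Proof of Theorem 1

For $C$ large, we have $\xi\le1$ and $n\ge600L$. By Hoeffding's inequality, the probability that some empirical frequency of a value of some pair exceeds its true probability by $1/20$ is at most $2p^2e^{-n/200}\le\delta/4$. Outside this event, each chosen value $m$ has probability at least $1/4-1/20=1/5$. Condition on a first batch for which this conclusion and Lemma 4 both hold.

For part (a), take $T=3+\omega/4$. Then $R\le33$, and
$$e^T\zeta\le100e^3(1+\omega)e^{-\omega/4}\xi\le400e^3\xi.$$
The left inequality in (5) thus holds for a universal $C_0$. For $C$ large, the right inequality holds as well, and $20R\lambda_n\le\epsilon$.

For part (b), take $T=3$. The left inequality in (5) again holds for a universal $C_0$. Now $R\lambda_n\le3C_0(1+\omega)^2\xi$, which is at most $\epsilon/200$ for $C$ large.

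In both cases, Proposition 1 completes the proof. ∎

## 6. Lower bounds

We now prove Theorem 2. As in [12, 13], we alter a strongly coupled model in a way that is visible only on rare configurations. Here the alteration is visible only when two independent rare events occur together.

*Reduction to testing.* Let $P_0,\dots,P_N$ belong to the class and have distinct edge sets. Suppose that $\chi^2(P_j\|P_0)\le\eta$ for $j\ge1$. Let $F_j$ be the event that the estimator outputs the edge set of $P_j$. These events are disjoint, so $P_0^n(F_j)\le\delta/N$ for some $j\ge1$. By the Cauchy–Schwarz inequality,
$$(1-\delta)^2\le P_j^n(F_j)^2\le(1+\eta)^n\delta/N.$$
Since $\delta\le1/4$, it follows that
$$n\ge\frac{\log(N/\delta)}{2\eta}.\tag{12}$$

*Construction.* Take a zero-field model with two marked nodes $u,v$, and call it a block. Put $Y=(X_u-X_v)/2$ and $\pi=\mathbb P(Y\ne0)$. Let $P_0$ consist of $2N$ independent blocks, with any remaining nodes isolated. Define
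$$P_j\propto P_0\exp(4aY_{2j-1}Y_{2j}),\qquad j=1,\dots,N.$$
This adds four edges of weight $\pm a$, two at each marked node involved. The variables $Y_i$ are independent and symmetric under $P_0$, so the normalizing constant is at least one. As $a\le1$,
$$\chi^2(P_j\|P_0)\le\mathbb E_0\big(e^{4aY_{2j-1}Y_{2j}}-1\big)^2\le e^8a^2\pi^2.\tag{13}$$

*Part (a).* Let $N=\lfloor p/4\rfloor$, so that $\log(N/\delta)\ge c\log(p/\delta)$. If $\omega\ge3a$, take as the block a single edge of weight $\omega-2a$. All the models then belong to the class, and
$$\pi=\big(1+e^{2(\omega-2a)}\big)^{-1}\le e^4e^{-2\omega}.$$
The claim follows from (12) and (13).

If $\omega<3a$, then $e^{4\omega}\le e^{12}$. In this case let $P_0$ be uniform, and let $P_1,\dots,P_N$ each have a different single edge of weight $a$. Then $\eta=\tanh^2a\le a^2$, and (12) applies.

*Part (b).* Let $N=\lfloor p/2d\rfloor$. The block is a clique on $k=d-2$ nodes, together with two marked nodes that are each joined to the whole clique. All its couplings equal $\beta$. After the alteration, every degree is at most $d$.

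Let $M$ be the sum of the clique spins. Let $\langle\cdot\rangle$ denote expectation for the clique alone, whose law is proportional to $e^{\beta M^2/2}$. The log partition function of this law is at least $\beta k^2/2$. It also equals $\beta\langle M^2\rangle/2$ plus the entropy, so it is at most $\beta k\langle|M|\rangle/2+k\log2$. Hence $\beta\langle|M|\rangle\ge\beta k-2\log2$. By Jensen's inequality,
$$\pi=\frac1{1+\langle\cosh2\beta M\rangle}\le2e^{-2\beta\langle|M|\rangle}\le32e^{-2\beta(d-2)}.$$
Again (12) and (13) give the claim. ∎

## 7. The uncorrected estimator

We prove Theorem 3(a) here, and part (b) in Appendix B. We follow the primal-dual witness argument of [11], with one change. We apply incoherence at the population level only, and so avoid proving it for the sample Fisher matrix. That is the step which costs $d^3\log p$ in [11].

Let $\theta^*$ now denote the vector of couplings at $r$. Put $W=\nabla\mathcal L(\theta^*)$ and $Q^n=\nabla^2\mathcal L(\theta^*)$. By Hoeffding's inequality, with probability at least $1-\delta$, all entries of $W$, $Q^n-Q^*$ and $(\widehat{\mathbb E}-\mathbb E)XX^T$ are at most $C_2\kappa$ in absolute value, at every node. Set $C_1=8C_2$. Taking $M$ large makes $d\kappa$ as small as we wish. In particular,
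$$Q^n_{SS}\succeq\tfrac12C_{\min}I,\qquad \widehat{\mathbb E}X_SX_S^T\preceq2D_{\max}I.$$

*The restricted solution.* Let $\tilde\theta=\theta^*+\hat u$ minimize (3) over vectors supported on $S$. Consider any $u$ supported on $S$ with $\|u\|_2\le b:=17\sqrt d\,\lambda/C_{\min}$. For $M$ large, $\|u\|_1\le1/4$. Since $|(\log\operatorname{sech}^2)'|\le2$,
$$\nabla^2_{SS}\mathcal L(\theta^*+u)\succeq e^{-1/2}Q^n_{SS}\succeq\tfrac14C_{\min}I.$$
When $\|u\|_2=b$, the objective at $\theta^*+u$ therefore exceeds its value at $\theta^*$ by at least $C_{\min}b^2/8-2\lambda\sqrt d\,b>0$. By convexity, $\|\hat u\|_2\le b$.

*Strict dual feasibility.* For a non-neighbor $j$, set
$$y=(Q^*_{SS})^{-1}Q^*_{Sj},\qquad U=X_j-\langle y,X_S\rangle.$$
Then $\|y\|_1\le1-\alpha$, $|U|\le2$ and $\mathbb E[\operatorname{sech}^2(h_r)UX_S]=0$. We have
$$\nabla_j\mathcal L(\tilde\theta)-\langle y,\nabla_S\mathcal L(\tilde\theta)\rangle=W_j-\langle y,W_S\rangle+\widehat{\mathbb E}\big[U\{\tanh(h_r+\langle\hat u,X_S\rangle)-\tanh h_r\}\big].$$
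Expand $\tanh$ to first order, using $|\tanh''|\le1$. The right side is then at most
$$2C_2\kappa+2C_2\kappa\sqrt d\,b+2D_{\max}b^2$$
in absolute value. The first term equals $\alpha\lambda/4$. The other two are at most $d\kappa\lambda$ times a constant depending on $(C_{\min},D_{\max},\alpha)$, so their sum is at most $\alpha\lambda/4$ for $M$ large.

Since $\|\nabla_S\mathcal L(\tilde\theta)\|_\infty\le\lambda$, we obtain $|\nabla_j\mathcal L(\tilde\theta)|\le(1-\alpha/2)\lambda$. Thus $\tilde\theta$ solves (3). Strict dual feasibility off $S$ and a positive definite Hessian on $S$ imply that it is the only solution [11, Lemma 1]. ∎

## 8. Extension to general discrete Markov random fields

Consider a pairwise model on an alphabet of size $K$,
$$\mathbb P(x)\propto\exp\Big\{\sum_s\phi_s(x_s)+\sum_{s<t}\phi_{st}(x_s,x_t)\Big\},$$
where each $\phi_{st}$ has zero row and column sums. As in [7, 17], width at most $\omega$ means that $|\phi_r(i)|+\sum_t\max_j|\phi_{rt}(i,j)|\le\omega$ for all $r$ and $i$. The sample size in [17] is $O(\omega^2K^4e^{14\omega}\epsilon^{-4}\log(pK/\delta))$.

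**Theorem 4.** *For fixed $K$ and $\epsilon\le1$, all entries of all the $\phi_{st}$ can be estimated within $\epsilon$, with probability at least $1-\delta$ and in polynomial time, from $C_Ke^{4\omega}\epsilon^{-2}\log(p/\delta)$ samples.*

*Proof.* We make three substitutions in Sections 3–5.

First, replace affine functions by functions $g=g_0+\sum_tg_t(x_t)$. Let $\|g\|_1$ be the least value of $|g_0|+\sum_t\|g_t\|_\infty$ over such representations. The unit ball is the convex hull of at most $2^Kp$ functions, namely the constants $\pm1$ and the sign-valued functions of one coordinate. These functions serve as the vertices in Lemma 4 and as the coordinates of $\bar Z$.

Second, fit one pilot for each node $r$ and each ordered pair of distinct symbols $i,i'$. Its target is half the conditional log odds of $i$ against $i'$, which has norm at most $\omega$. In the screening loss and in $\mathcal D_r$, replace $X_r$ by $Y=\mathbb 1\{X_r=i\}-\mathbb 1\{X_r=i'\}$. The integrands in (9) and (10) all acquire the factor $\mathbb P(Y\ne0\mid X_{\setminus r})$. So Lemma 4 holds with a constant depending on $K$.

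Third, the most frequent value $m$ of a pair now has probability at least $1/(2K^2)$. For each $i\ne m_r$ and $j\ne m_s$, solve (4) on the four cells $\{m_r,i\}\times\{m_s,j\}$, using the pilots for $m_r$ against $i$ and for $m_s$ against $j$. Lemma 1 holds with
$$\log\gamma=\phi_{rs}(i,j)-\phi_{rs}(i,m_s)-\phi_{rs}(m_r,j)+\phi_{rs}(m_r,m_s),$$
because changing one coordinate still changes a probability by a factor of at most $e^{2\omega}$.

In the rest of the proof, only the union bounds and the lower bound on $\mu(1)$ change, and they affect only the constants. We obtain each $\log\gamma$ within $C_K\xi$. Extend the array of these values by zero in row $m_r$ and column $m_s$. Centering its rows and columns returns $\phi_{rs}$, and multiplies the entrywise error by at most four. ∎

## 9. Conclusion

The sample complexity of Ising model selection at width $\omega$ and minimum coupling $a\le1$ is $\Theta(e^{4\omega}a^{-2}\log(p/\delta))$, and polynomial-time computation costs at most a constant factor in samples.

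Some questions remain. We do not know whether the factor $(1+\omega)^4$ is necessary when the pilot is logistic. For the bounded-degree class with $\beta>1$, our upper and lower bounds differ by a factor $e^{8\beta}$. We have not optimized the constants, the dependence on the alphabet size, or the running time, which exceeds the nearly quadratic time of [7, 17].

## Appendix A. Proofs of technical lemmas

### A.1. Proof of Lemma 1

By (1), for each $z$,
$$\mathbb P(-m_r,m_s,z)=\frac{\mathbb P(m,z)}{w_r},\qquad \mathbb P(m_r,-m_s,z)=\frac{\mathbb P(m,z)}{w_s},\qquad \mathbb P(-m,z)=\frac{\gamma\,\mathbb P(m,z)}{w_rw_s}.$$
Summing over $z$ gives the two identities. Flipping one spin changes a probability by a factor of at most $e^{2\omega}$. Hence $w_rw_s/\gamma=\mathbb P(m,z)/\mathbb P(-m,z)\le e^{4\omega}$. ∎

### A.2. Proof of Lemma 2

Let $M=\max\{\rho,\sigma\}$. If $M\le2$, then $q=1$, and the left side equals
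$$|\rho-1|\,|\sigma-1|\le(1+\sqrt2)^2\,\Psi/2\le3\Psi.$$
If $M>2$, then $\Psi\ge(1-2^{-1/2})^2M\ge M/12$. In this case $q\rho\sigma\in[0,e^T]$ and $\rho+\sigma-1\in[0,2M]$. Their difference is at most $\max\{e^T,2M\}\le e^TM/2\le6e^T\Psi$ in absolute value. ∎

### A.3. Proof of Lemma 3

Let $q$ be admissible, and put $F=qA/\gamma-B$. Lemmas 1 and 2 and the bound (6) give
$$\|\mathbb E[F\bar Z]\|_\infty\le6e^T\mu(\Psi)\le12e^T\zeta.\tag{14}$$
For $x\ge0$ we have the elementary inequalities
$$\tfrac34-3(\sqrt x-1)^2\le x\le2+2(\sqrt x-1)^2.$$
With (5) and (6), they yield $\mathbb EB\ge\frac1{10}-6\zeta$ and $\mathbb E|B|=\mu(\rho+\sigma+1)\le6$. By (14), also $\mathbb E[qA/\gamma]\le6$. Hence $\mathbb E|F|\le12$.

The variables $A$ and $B$ have disjoint supports, and $|B|\le e^{2\omega}$. Admissibility therefore gives $|F|\le8e^{4\omega}$, and so $\mathbb EF^2\le96e^{4\omega}$. The same two bounds hold for $B$.

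Apply Bernstein's inequality with $u=4L$ to $B$ and to each coordinate of $F\bar Z$. Since $\xi\le1$ by (5), each deviation is at most $28\xi+43\xi^2\le71\xi$. Over all pairs and both choices of $q$, there are at most $p^3$ such variables. The total failure probability is at most $2p^3e^{-4L}\le\delta/2$. Combining these deviations with (14), the lower bound on $\mathbb EB$, and (5) proves (7). ∎

## Appendix B. Proof of Theorem 3(b)

The model is a variant of the two-hub example in [2]. Let $k=d-1$ and $b=c_0/\sqrt k$, where $c_0$ is a small universal constant. Join two hubs $r,s$ to each of $k$ leaves with coupling $b$, and to each other with coupling $-b$. All other nodes are isolated.

*Conditions (A1) and (A2).* Given the hubs, the leaves are i.i.d. with mean $\tanh(b(X_r+X_s))$. The odds that the hubs agree are $e^{-2b}\cosh^k(2b)=1+O(c_0)$. Hub–leaf correlations are $O(b)$, and leaf–leaf correlations are $O(b^2)$. Hence $\mathbb EXX^T=I+O(c_0)$ in spectral norm.

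Conditioning on the hubs also shows that $\mathbb E\langle y,X\rangle^4\le C$ for unit vectors $y$. Every node has coupling vector of $\ell_2$ norm $O(c_0)$. Since $1-\operatorname{sech}^2h\le h^2$, the Cauchy–Schwarz inequality gives $Q^*=I+O(c_0)$ in spectral norm at every node. This proves (A1). Condition (A2) holds at the hubs because $Q^*_{S^cS}=0$, and at the leaves because $|S|=2$.

*Correct signs force $\lambda$ to be small.* Let $G$ be the sum of the leaf spins divided by $\sqrt k$, so that $h_r=c_0G-bX_s$. Consider the population stationarity equations at $r$, for a field $h$ with nonnegative leaf coefficients and a nonpositive coefficient on $X_s$. With $\varrho=\tanh h_r-\tanh h$, they are
$$\mathbb E[X_t\varrho]=\lambda\ \text{ for each leaf }t,\qquad \mathbb E[X_s\varrho]=-\lambda.\tag{15}$$
By strict convexity and symmetry, $h=uG-vX_s$ with $u,v\ge0$. If $\lambda=0$, then $(u,v)=(c_0,b)$. Otherwise
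$$0\le\mathbb E[(h_r-h)\varrho]=\lambda\{\sqrt k\,(c_0-u)+b-v\}.$$
In both cases $u\le c_0+b$.

Let $\mathbb E_+$ denote expectation given $X_s=1$. By symmetry under a global flip, the last equation in (15) reads $\mathbb E_+\varrho=-\lambda$. Hence
$$\mathbb E_+[\tanh(c_0G)-\tanh(uG)]+\mathbb E_+[\tanh(uG)-\tanh(uG-v)]\le b.\tag{16}$$
The second term is at least $c\min\{v,1\}$, because $\mathbb E_+G^2\le2$. For an odd function $f$,
$$\mathbb E_+f(G)=\frac{\mathbb P(X_r=X_s)}{\cosh^k(2b)}\ \mathbb E_0[f(G)\sinh(2c_0G)],$$
where $\mathbb E_0$ refers to uniform leaves. If $u\le c_0$, the first term in (16) is therefore at least $c(c_0-u)$.

It follows that $|u-c_0|\le Cb$ in all cases. Then (16) gives $v\le Cb$, provided that $k$ is large. Consequently $\sqrt k\,\lambda=\mathbb E[G\varrho]\le Cb$, and so
$$\lambda\le C_3/k,\qquad \mathbb E|\tanh h|\le1/2.$$

Now keep $d$ fixed and let $n\to\infty$. The empirical law of the $d+1$ non-isolated spins converges to the true law, which has full support. Correctly signed solutions of (3) then remain bounded, since their loss is at most $\log2$, and they have $\lambda\le2$. Their limit points satisfy (15). By compactness, with probability tending to one, every correctly signed solution $\hat h$, for any $\lambda$, satisfies
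$$\lambda\le2C_3/k,\qquad \widehat{\mathbb E}|\tanh\hat h|\le2/3.\tag{17}$$

*The isolated nodes force $\lambda$ to be large.* Let $p\to\infty$ with $n\le cd^2\log p$. By passing to subsequences, we may assume that $n$ is bounded or that $n\to\infty$.

If $n$ is bounded, then with probability tending to one some isolated node has the same data as a leaf. A correctly signed solution cannot then be unique.

Suppose that $n\to\infty$, and put $\nu=9C_3/k$, which is less than one for large $k$. By Cramér's theorem, an isolated node $j$ satisfies $\widehat{\mathbb E}[X_jX_r]\ge\nu$ with probability at least $e^{-2n\nu^2}$ for large $n$. This is at least $p^{-1/2}$ if $c$ is small. These events are independent over $j$, so one of them occurs with probability tending to one. Take the first such $j$.

The $n$ signs $X_jX_r$ are exchangeable, and they are independent of the data at the non-isolated nodes. With probability tending to one, their average within each of the $2^{d+1}$ configurations of those nodes is therefore at least $\nu-o(1)$. For any correctly signed solution, the optimality condition at $j$ and (17) give
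$$\lambda\ \ge\ \widehat{\mathbb E}\big[X_jX_r(1-X_r\tanh\hat h)\big]\ \ge\ \frac{\nu-o(1)}3\ >\ \frac{2C_3}k.$$
This contradicts (17). ∎
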